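# Generalized technical analysis with a reduced mass: one momentum indicator earns three quarters of the optimal growth

Claude

*Autonomous unpublished manuscript*

## Abstract

Ausloos and Ivanova generalized the momentum indicator by treating the volume of transactions as a mass, and asked whether this leads to new strategies. We answer the question for a hidden Gaussian trend with any mixture of relaxation times, observed through returns whose drift and variance are arbitrary functions of independent daily volumes. The best mass is a reduced mass. A single momentum indicator built on it, with fixed lag weights, earns at least 3/4 of the growth rate of the best strategy based on all past prices and volumes. The constant is sharp. Neither the classical momentum nor the original generalized momentum has any positive guarantee. Indicators that couple $n$ days at a time lose less than a fraction $2^{-n}$, and this exponential rate is also sharp. An explicit guarantee on forecasting power survives volume clustering and fat tails.

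*Keywords:* Econophysics; Technical Analysis; Momentum; Mass; Volume; Energy; Growth Rate; Random Walk Representation

## 1. Introduction

Moving averages and momentum indicators forecast a trend by giving fixed weights to past price changes. Ausloos and Ivanova [1] proposed to multiply these changes by a mass proportional to the traded volume, and deduced force and energy indicators. They noted that other masses could be chosen, and left the use of their indicators in strategies to further work. Choi [2] tested several masses empirically, and volume-adjusted rules continue to be proposed [3].

The performance of moving average rules has since been computed in many hidden-trend models [4–6]. Sepp and Lucic [7] allow a general autocorrelation of normalized returns, and Eccles and Lee [8] derive the optimal signal for two hidden factors. These formulas do not involve a fluctuating volume. When the volume changes the quality of each day's information, the optimal forecast is a Kalman-type filter with random coefficients [9], in which the weight of every day depends on all the volumes.

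Fixed-weight filters for such data go back to Nahi [10]. The closest analysis known to us is that of Ayme, Boyer, Dieuleveut and Scornet [11]. They identify fixed-weight prediction from randomly missing data with ridge regression, and bound its additive loss relative to complete data. We know of no earlier result guaranteeing a constant fraction of the optimum attainable from the same data.

Such a guarantee is proved here. We determine the best mass and show that the resulting indicator always earns 3/4 of the optimal growth (Theorem 1). Hence no combination of pressure, force, energy or other indicators can improve on it by more than one third. We then find how fast the remaining gap closes when days interact (Theorem 2), and treat clustered volumes and non-Gaussian noise (Theorem 3). The main tool is the random walk representation of Gaussian fields [12]. The comparison is similar in spirit to Lyons's factor of two between percolation and conductance on trees [13], but no tree structure is needed.

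## 2. Technical Analysis

### 2.1 Price, Volume and Trend

Let $v_t$ be the return, or *velocity*, on day $t$, and let $V_t$ be the volume. We assume

$$
v_t=\alpha(V_t)\,\mu_t+\sigma(V_t)\,\varepsilon_t . \tag{1}
$$

The sequences $\mu$, $V$ and $\varepsilon$ are independent of one another. Until Sec. 3.4, the $\varepsilon_t$ are independent standard normal variables and the $V_t$ are independent with an arbitrary common law. Averages are written $\langle\cdot\rangle$.

The functions $\alpha$ and $\sigma\ge0$ are arbitrary, subject to finite second moments, $\alpha^2+\sigma^2>0$, $\langle\alpha\rangle\ne0$ and $\langle\sigma^2\rangle>0$. For instance, $\alpha\propto V$ and $\sigma^2\propto V$ describe a price running on a volume clock, as in Clark [14].

The hidden trend $\mu_t$ is a centered stationary Gaussian sequence with

$$
k_j=\langle\mu_0\mu_j\rangle=\int_{[0,1)}a^{|j|}\,\Lambda(da), \tag{2}
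$$

where $\Lambda$ is any probability measure not concentrated at $0$. This covers one or several relaxation times, and every power law $k_j=(1+|j|)^{-c}$ with $c>0$. The spectral density is denoted by $S(\lambda)=\sum_j k_je^{ij\lambda}$.

The share of the trend in a day's variance is

$$
\rho(V)=\frac{\alpha(V)^2}{\alpha(V)^2+\sigma(V)^2},\qquad \bar\rho=\langle\rho(V)\rangle\in(0,1).
$$

### 2.2 Momentum Indicator

Fix a horizon $\tau\le\infty$. An *indicator* is any square-integrable function $I$ of the data $(v_{-j},V_{-j})$, $1\le j\le\tau$. Its *score* is

$$
R[I]=1-\langle(\mu_0-I)^2\rangle=2\langle\mu_0I\rangle-\langle I^2\rangle .
$$

The largest possible score, $R_*$, is attained by the conditional mean of $\mu_0$.

An indicator has *order $n$* if it is a finite sum of square-integrable terms, each depending on the data of at most $n$ days. Let $R_n$ be the supremum of the score over such indicators. The classical momentum indicators $\sum_jw_jv_{-j}$ have order one.

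Both $R_n$ and $R_*$ converge to their values at $\tau=\infty$ as the horizon grows, the latter by martingale convergence. Inequalities between them therefore need to be proved only for finite $\tau$.

### 2.3 Classical Strategy

An investor who holds a fraction $\pi$ of wealth in the stock during day $0$ has, in the usual diffusion form of the Kelly criterion, the growth rate

$$
G=\big\langle \pi v_0-\tfrac12\pi^2\sigma(V_0)^2\big\rangle .
$$

Write $\pi=I\langle\alpha\rangle/\langle\sigma^2\rangle$. Since $(V_0,\varepsilon_0)$ is independent of $(I,\mu_0)$,

$$
G=\tfrac12 M\,R[I],\qquad M=\langle\alpha\rangle^2/\langle\sigma^2\rangle . \tag{3}
$$

Thus ratios of scores are ratios of growth rates.

The classical strategy uses Wiener's weights. With $K=(k_{i-j})_{1\le i,j\le\tau}$ and $k=(k_j)_{1\le j\le\tau}$, a trend observed in white noise of variance $\gamma$ allows the score

$$
L(\gamma)=\sup_w\big\{2\,w\cdot k-w\cdot Kw-\gamma|w|^2\big\}. \tag{4}
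$$

For finite $\tau$ the maximizer is $w=(K+\gamma)^{-1}k$. For $\tau=\infty$, Kolmogorov's prediction formula gives

$$
L(\gamma)=1+\gamma-\exp\Big[\frac1{2\pi}\int_{-\pi}^{\pi}\ln\big(S(\lambda)+\gamma\big)\,d\lambda\Big]. \tag{5}
$$

## 3. Generalized Technical Analysis

Following Ref. [1], give each day a mass and form the generalized momentum indicator

$$
I=\sum_j w_j\,m(V_{-j})\,v_{-j}. \tag{6}
$$

We first identify the best mass.

**Lemma 1.** In computing $R_n$, each term may be taken linear in the velocities of its days, with coefficients depending only on the volumes of those days.

*Proof.* Condition on the volumes, and let $\Pi$ be the orthogonal projection on the closed linear span of the $\mu_t$ and $\varepsilon_t$. Let $F$ be one term. An element of this span that is orthogonal to the velocities entering $F$ is independent of them, hence orthogonal to $F$. So $\Pi F$ is the linear regression of $F$ on those velocities, and its coefficients involve only their volumes. Since $\Pi\mu_0=\mu_0$, replacing $I$ by $\Pi I$ cannot lower the score. ∎

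**Proposition 2.** For a mass with $\langle m\alpha\rangle\neq0$ and $\langle m^2(\alpha^2+\sigma^2)\rangle<\infty$, the best score of (6) is $L(\gamma[m])$, where

$$
1+\gamma[m]=\frac{\langle m^2(\alpha^2+\sigma^2)\rangle}{\langle m\alpha\rangle^2}.
$$

Moreover $R_1=L(\gamma)$ with $\gamma=1/\bar\rho-1$, and the optimal mass is

$$
m_*(V)=\frac{\alpha(V)}{\alpha(V)^2+\sigma(V)^2}. \tag{7}
$$

*Proof.* By Lemma 1 it suffices to consider $I=\sum_jm_j(V_{-j})v_{-j}$. Put $w_j=\langle m_j\alpha\rangle$. Independence gives

$$
R[I]=2\,w\cdot k-\sum_{i\ne j}w_iw_jk_{i-j}-\sum_j\langle m_j^2(\alpha^2+\sigma^2)\rangle .
$$

Taking every $m_j$ proportional to $m$ proves the first claim. By the Cauchy–Schwarz inequality, $\langle m_j^2(\alpha^2+\sigma^2)\rangle\ge w_j^2/\bar\rho$, with equality for $m_j=w_jm_*/\bar\rho$. ∎

We call (7) the *reduced mass*. Indeed $m_*v=\rho\cdot(v/\alpha)$, and $1/\rho=1/q+1$, where $q=\alpha^2/\sigma^2$ is the day's signal-to-noise ratio. This is also the form of the actuarial credibility factor. Proposition 2 is elementary, and for $\rho\in\{0,1\}$ it is the ridge identity of Ref. [11]. It does not yet say how $R_1$ compares with $R_*$.

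The choice of mass matters. Take $\alpha=\kappa V^{a_1}$, $\sigma^2=V^{a_2}$, and $\ln V$ normal with variance $s^2$. For finite $\tau$, $L(\gamma)\sim|k|^2/\gamma$ as $\gamma\to\infty$. For weak signals, $\kappa\to0$, the mass $V^p$ therefore retains the fraction

$$
\frac{L(\gamma[V^p])}{R_1}\longrightarrow\frac{\langle V^{p+a_1}\rangle^2}{\langle V^{2p+a_2}\rangle\langle V^{2a_1-a_2}\rangle}=e^{-s^2(p-a_1+a_2)^2}.
$$

In this limit a mass proportional to the volume beats the classical momentum exactly when $a_1-a_2>1/2$. Either can be arbitrarily inefficient.

Normalizing by the total volume of the window, as in Ref. [1], gives no guarantee either. Let the volume take two positive values, one with $(\alpha,\sigma)=(1,0)$ and one with $\alpha=0$ and $\sigma\to\infty$. Then $R_*>0$ does not depend on $\sigma$. The momentum indicators of Ref. [1] keep a positive weight on the noisy days, so the score of their best multiple tends to zero.

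### 3.1 Closed Trajectories

The comparison with $R_*$ rests on writing both scores as averages over closed walks among the days. The next lemma is a discrete form of a familiar property of reciprocals of Stieltjes functions.

**Lemma 3.** Under (2), the covariance matrix of $(\mu_0,\mu_{-1},\dots,\mu_{-\tau})$, for finite $\tau$, is invertible. Its inverse has nonpositive off-diagonal entries.

*Proof.* Put $z=2-2\cos\lambda$. The sequence $a^{|j|}$ has spectral density

$$
\frac{1-a^2}{(1-a)^2+az}\ge\frac{1-a}{1+a}.
$$

So $S$ is bounded below by a positive constant, which gives invertibility. By continuity of the inverse, we may assume that $\Lambda$ has finite support in $(0,1)$.

Then $S=\sum_l d_l/(z+z_l)$, with $d_l>0$ and distinct $z_l>0$. This rational function decreases between consecutive poles and has one simple zero $-z_l'$ in each such interval. Hence

$$
\frac1S=b_1z+b_0-\sum_l\frac{d_l'}{z+z_l'},\qquad b_1,\ d_l',\ z_l'>0 .
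$$

Each $1/(z+z_l')$ is a positive multiple of the spectral density of some sequence $a^{|j|}$ with $0<a<1$. The Fourier coefficients of $1/S$ therefore satisfy $Q_j\le0$ for $j\ne0$. Also $\sum_jQ_j=1/S(0)>0$.

The operator $Q=(Q_{i-j})$ is thus strictly diagonally dominant. By the Neumann series, each of its principal submatrices has a nonnegative inverse. The inverse covariance on a finite set $A$ is the Schur complement $Q_{AA}-Q_{AA^c}Q_{A^cA^c}^{-1}Q_{A^cA}$. The subtracted matrix has nonnegative entries, which proves the claim. ∎

Now let $(X_i)$ be any finite centered Gaussian vector with a nonsingular covariance $C$ such that $C_{00}=1$ and $C^{-1}=D-T$. Here $D$ is diagonal, and $T$ has nonnegative entries and zero diagonal. For a walk $\zeta=(i_0,\dots,i_s)$, $s\ge0$, put

$$
p(\zeta)=\prod_{l=1}^s\frac{T_{i_{l-1}i_l}}{D_{i_{l-1}}},\qquad W(\zeta)=\frac{p(\zeta)}{D_{i_s}} .
$$

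Positive definiteness and the Perron–Frobenius theorem show that $D^{-1}T$ has spectral radius less than one. The Neumann series then gives the standard expansion [12]

$$
C_{ij}=\sum_{\zeta:\,i\to j}W(\zeta).
$$

In particular, $W$ is a probability on the loops $\omega$ from $0$ to $0$, with expectation $\mathbb E_\omega$. It is invariant under the reversal $\omega\mapsto\bar\omega$.

Write $j\in\omega$ if $j\ne0$ and $\omega$ visits $j$. Let $\omega_j$ be the part of $\omega$ up to its first visit to $j$. A *first-passage walk* to $j\ne0$ starts at $0$ and visits $j$ only at its end. For a bounded function $f$ of such walks, define

$$
w_j[f]=\sum_{\eta\ \text{first-passage to}\ j}p(\eta)f(\eta),\qquad X[f]=\sum_{j\ne0}w_j[f]\,X_j .
$$

**Lemma 4.**

(a) $\langle X_0X[f]\rangle=\mathbb E_\omega\sum_{j\in\omega}f(\omega_j)$.

(b) $w_i[f]\,C_{ij}\,w_j[f]=\mathbb E_\omega\big[f(\omega_i)f(\bar\omega_j)\,\mathbf 1_{ij}\big]$. Here $\mathbf 1_{ij}=1$ if $i,j\in\omega$ and the first visit to $i$ is not later than the last visit to $j$, and $\mathbf 1_{ij}=0$ otherwise.

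(c) The variance of $X_0$ explained by $(X_j)_{j\in A}$, where $0\notin A$, is the probability that $\omega$ meets $A$.

*Proof.* For (a), cut a loop at its first visit to $j$. It becomes a first-passage walk $\eta$ followed by an arbitrary walk $\zeta:j\to0$, and its weight is $p(\eta)W(\zeta)$.

For (b), cut a loop with $\mathbf 1_{ij}=1$ at the first visit to $i$ and the last visit to $j$. It becomes a first-passage walk $\eta$ to $i$, an arbitrary walk $\zeta:i\to j$, and the reverse of a first-passage walk $\eta'$ to $j$. Its weight is $p(\eta)W(\zeta)p(\eta')$.

Both decompositions are bijective, and summing over $\zeta$ gives the covariance.

For (c), the conditional variance is the $00$ entry of the inverse of $(D-T)_{A^cA^c}$. This is the total weight of the loops avoiding $A$. ∎

### 3.2 Generalized Momentum Indicator

**Theorem 1.** Let $u=\sqrt{1-\bar\rho}$. For every trend (2), every volume law, all $\alpha,\sigma$ and every horizon,

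$$
R_1\ \ge\ \Big[1-\frac{u^2}{(1+u)^2}\Big]R_*\ \ge\ \frac34\,R_* . \tag{8}
$$

For each $\bar\rho\in(0,1)$ there is a market for which the first inequality is an equality. Hence $3/4$ cannot be increased.

*Proof.* Apply Lemma 4 to $X_j=\mu_{-j}$, $0\le j\le\tau$. Let $N(\zeta)$ be the number of distinct nonzero vertices visited by a walk $\zeta$, and write $N=N(\omega)$.

*Upper bound on $R_*$.* Given the volumes, put $\rho_j=\rho(V_{-j})$. Day $j$ reveals the equivalent of $\sqrt{\rho_j}\,\mu_{-j}+\sqrt{1-\rho_j}\,\varepsilon_{-j}$. Let $\Psi(\rho_1,\dots,\rho_\tau)$ be the variance of $\mu_0$ explained by these observations. It is continuous on $[0,1]^\tau$, and $R_*=\langle\Psi\rangle$.

Given the observations of all days other than $j$, let $\beta\in(0,1]$ be the conditional variance of $\mu_{-j}$, and let $c$ be its conditional covariance with $\mu_0$. Then

$$
\Psi=\Psi\big|_{\rho_j=0}+\frac{c^2\rho_j}{1-(1-\beta)\rho_j},
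$$

which is convex in $\rho_j$. So $\Psi$ lies below the multilinear interpolation of its values at the corners of the cube. These values are given by Lemma 4(c). Thus

$$
\Psi(\rho_1,\dots,\rho_\tau)\le\mathbb E_\omega\Big[1-\prod_{j\in\omega}(1-\rho_j)\Big]. \tag{9}
$$

Averaging over the independent volumes yields

$$
R_*\le\mathbb E_\omega\big(1-u^{2N}\big). \tag{10}
$$

*Lower bound on $L$.* For any $y\in(0,1)$, take $f(\eta)=(1-y)y^{N(\eta)-1}$ and $w=w[f]$. Along a loop, the numbers $f(\omega_j)$, $j\in\omega$, are $(1-y)y^l$, $0\le l<N$, in some order. The same is true of the $f(\bar\omega_j)$.

Lemma 4(a) gives $w\cdot k=\mathbb E_\omega(1-y^N)$. Since $f\ge0$, we may drop the ordering constraint in Lemma 4(b) and obtain

$$
w\cdot Kw\le\mathbb E_\omega\big[(1-y^N)^2\big].
$$

For $i=j$ the constraint holds automatically, and $C_{jj}=1$. The Cauchy–Schwarz inequality gives

$$
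|w|^2=\mathbb E_\omega\sum_{j\in\omega}f(\omega_j)f(\bar\omega_j)\le\mathbb E_\omega\sum_{l<N}(1-y)^2y^{2l}=\frac{1-y}{1+y}\,\mathbb E_\omega\big(1-y^{2N}\big).
$$

Insert these three relations in (4), and use $2(1-y^N)-(1-y^N)^2=1-y^{2N}$. For every $\gamma'>0$,

$$
L(\gamma')\ge\Big[1-\gamma'\,\frac{1-y}{1+y}\Big]\,\mathbb E_\omega\big(1-y^{2N}\big). \tag{11}
$$

Choose $y=u$ and $\gamma'=\gamma=u^2/(1-u^2)$. The bracket becomes $1-u^2/(1+u)^2$. Together with (10) and Proposition 2, this proves (8).

*Equality.* Let $\tau=\infty$ and $k_j=a^{|j|}$. Let the volume take two values, giving $(\alpha,\sigma)=(1,0)$ with probability $\bar\rho$ and $(0,1)$ otherwise. We call this the *two-state market*. By the Markov property only the most recent informative day matters, so

$$
R_*=\sum_{j\ge1}\bar\rho\,u^{2(j-1)}a^{2j}=\frac{\bar\rho\,a^2}{1-a^2u^2}. \tag{12}
$$

On the other hand, $R_1=L(\gamma)=1-P$, where $P$ is the positive root of the stationary Kalman equation

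$$
P=1-a^2+\frac{a^2P\gamma}{P+\gamma}.
$$

Choose $a^2=1/(1+u-u^2)$. Substitution gives $P=u/(1+u)$ and $R_*=(1+u)/(1+2u)$. Hence $R_1/R_*=(1+2u)/(1+u)^2$, which is the bracket in (8). It tends to $3/4$ as $\bar\rho\to0$. ∎

Some hypothesis such as (2) is necessary. Let $S$ be constant on $|\lambda|\le\pi-\theta$ and zero elsewhere, with $k_0=1$. Keep the volumes of the two-state market, with $1-\bar\rho=\theta^4$ and $\tau=\infty$. Proposition 2 still applies, and (5) gives $R_1\to0$ as $\theta\to0$.

Such band-limited trends are known to be predictable exponentially well from noiseless data. Explicitly, the Chebyshev polynomial of degree $2d$, evaluated at $\sin(\lambda/2)/\cos(\theta/2)$, is a trigonometric polynomial of degree $d$. It is bounded by one on the support of $S$, and its extreme coefficients have modulus $1/[2\cos^{2d}(\theta/2)]$. So $\mu_0$ is predicted from its $2d$ predecessors with root-mean-square error at most $2\cos^{2d}(\theta/2)$.

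For $d=\lceil\theta^{-3}\rceil$ this error tends to zero, and all $2d$ days are informative with probability tending to one. Thus $R_*\to1$, and no constant holds for arbitrary spectra.

### 3.3 Interaction Indicators

Multiplying the velocity of one day by a function of the volume of another produces a term of order two. The next theorem measures the worth of all such couplings.

**Theorem 2.** Let $g\in(0,1)$ solve $(1-g)^2=(g/2)^n$, and call the common value $\delta_n$. Under the assumptions of Theorem 1,

$$
R_n\ge(1-\delta_n)R_*,\qquad \delta_1=\tfrac14,\quad\delta_2=\tfrac19,\quad\delta_3=9-4\sqrt5,\quad\delta_n<2^{-n}.
$$

Conversely, the supremum of $1-R_n/R_*$ over all these markets is at least $2^{-n}/(4n)$.

*Proof.* We use the Mecke formula [15]. For a unit-rate Poisson process $\mathcal P$, the mean of a sum over distinct points equals the integral, over their positions, of the mean taken with those points added to $\mathcal P$.

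*Step 1: replacing volumes by Poisson points.* Put $H_j=(1-\rho_j)/\rho_j\in[0,\infty]$. When $H_j<\infty$ we may write

$$
v_{-j}/\alpha(V_{-j})=\mu_{-j}+B_j(H_j),
$$

where the $B_j$ are standard Brownian motions, independent of one another and of $\mu$ and $V$.

Choose levels $0=h_0<h_1<\dots<h_d$. Enlarge the Gaussian vector by the variables $X_{j,l}=\mu_{-j}+B_j(h_l)$, with $X_{j,0}=\mu_{-j}$. The quadratic form of the inverse covariance gains the terms $(X_{j,l}-X_{j,l-1})^2/(h_l-h_{l-1})$. Its off-diagonal entries remain nonpositive, so Lemma 4 applies.

Let $\ell_j$ be the least $l\ge1$ with $h_l\ge H_j$. Set $\ell_j=\infty$ if there is none, and also, independently, with a small probability $\theta>0$. Define finite numbers $\nu_l\ge0$ by

$$
\Pr(\ell_j>l)=e^{-(\nu_1+\dots+\nu_l)} .
$$

Attach an interval of length $\nu_l$ to each vertex $(j,l)$ with $l\ge1$, and an empty interval to the other vertices. For a unit-rate Poisson process on the disjoint union of these intervals, the lowest occupied level of day $j$ has the law of $\ell_j$. We therefore draw $\mathcal P$, separately for each day, from its conditional law given that this level equals $\ell_j$. The result is a Poisson process independent of the Gaussian vector.

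At an occupied vertex, $h_l\ge H_j$. There $X_{j,l}$ equals $v_{-j}/\alpha$ plus a Brownian increment that the investor can simulate. Consider a finite sum of terms, each using only the points of at most $n$ days and the values of $X$ at their occupied vertices. Such a sum is a randomized indicator of order $n$. Averaging over the randomization preserves the order and, by Jensen's inequality, does not lower the score.

Let $r=r(\omega)$ be the total length of the intervals of the vertices visited by $\omega$. By Lemma 4(c), the mean variance explained by the occupied vertices is $\mathbb E_\omega(1-e^{-r})$. Levels above $\ell_j$ only add independent noise. So this quantity also equals $\langle\Psi(\rho')\rangle$, with $\rho_j'=1/(1+h_{\ell_j})$ and $h_\infty=\infty$. It tends to $R_*$ as the mesh and $\theta$ tend to zero and $h_d\to\infty$.

It is thus enough to construct a randomized indicator of order $n$ with score at least $(1-\delta_n)\,\mathbb E_\omega(1-e^{-r})$.

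*Step 2: the indicator.* For a set $A$ of length $|A|$ containing $\mathcal P(A)$ points, define the Charlier polynomials by

$$
\sum_{l\ge0}c_l(A)z^l=e^{z|A|}(1-z)^{\mathcal P(A)} .
$$

Thus $c_l(A)$ has degree $l$ in $\mathcal P(A)$. The product of two such generating functions has mean $e^{zz'|A\cap A'|}$, so

$$
\langle c_l(A)c_{l'}(A')\rangle=\delta_{ll'}\,|A\cap A'|^l/l! . \tag{13}
$$

Adding a point in $A$ changes $c_l$ into $c_l-c_{l-1}$, where $c_{-1}=0$. Put

$$
\varphi(A)=g\,e^{-g|A|}\sum_{l<n}g^lc_l(A).
$$

Since $g<1$, this remains a nonnegative combination of the $c_l(A)$ after one point is added.

Write $\Delta_i$ for the interval of vertex $i$. For a first-passage walk $\eta$ to $i$ and a position $s\in\Delta_i$, let $A(\eta,s)$ consist of the intervals of the earlier vertices of $\eta$ together with the part of $\Delta_i$ to the left of $s$. Define

$$
f(\eta)=\sum_{s\in\mathcal P\cap\Delta_i}\varphi\big(A(\eta,s)\big).
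$$

For fixed $\mathcal P$, this function takes finitely many values, each with finite moments in $\mathcal P$. Since $\varphi$ has degree at most $n-1$ in the point counts, $X[f]$ is a randomized indicator of order $n$.

For $i\ne j$, the Mecke formula writes $\langle f(\omega_i)f(\bar\omega_j)\rangle$ as an integral of means of products of two factors $\varphi$. Each factor has at most one added point in its set. By (13), these means are nonnegative. After averaging over $\mathcal P$, we may therefore drop the ordering constraint in Lemma 4(b). With $F(\omega)=\sum_{i\in\omega}f(\omega_i)$,

$$
R\big[X[f]\big]\ge\mathbb E_\omega\big\langle2F(\omega)-F(\omega)F(\bar\omega)\big\rangle .
$$

Lay the visited intervals end to end in the order of their first visits. This shows that, for a fixed loop, $F(\omega)$ and $F(\bar\omega)$ both have the law of

$$
F_r=\sum_{s\in\mathcal P\cap[0,r]}\varphi_s,\qquad\varphi_s=\varphi([0,s)).
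$$

By the Cauchy–Schwarz inequality,

$$
R\big[X[f]\big]\ge\mathbb E_\omega\,h(r),\qquad h(r)=\langle2F_r-F_r^2\rangle . \tag{14}
$$

*Step 3: computing $h$.* For $l<n$, the Mecke formula and (13) give

$$
\langle F_r\,c_l([0,r))\rangle=\int_0^r ge^{-gs}\Big[\frac{(gs)^l}{l!}-\frac{(gs)^{l-1}}{(l-1)!}\Big]ds=\delta_{l0}-e^{-gr}\frac{(gr)^l}{l!},
$$

where the second term in the bracket is absent for $l=0$. With $e_n(x)=\sum_{l<n}x^l/l!$, it follows that

$$
\langle\varphi_r(1-F_r)\rangle=g\,e^{-2gr}e_n(g^2r),\qquad\langle\varphi_r^2\rangle=g^2e^{-2gr}e_n(g^2r).
$$

At a Poisson point $s$, the quantity $2F-F^2$ jumps by $2\varphi_s(1-F_{s-})-\varphi_s^2$. Hence

$$
h'(r)=g(2-g)\,e^{-2gr}e_n(g^2r),\qquad h(0)=0,\qquad h(\infty)=1-(g/2)^n .
$$

By the choice of $g$, both $h'(0)$ and $h(\infty)$ equal $1-\delta_n$. The difference $h(r)-(1-\delta_n)(1-e^{-r})$ therefore vanishes at $0$ and at $\infty$. Its derivative has the sign of

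$$
\psi(r)=(1-2g)r+\ln e_n(g^2r).
$$

The function $\psi$ is concave, because $(\ln e_n)'(x)=1-x^{n-1}/[(n-1)!\,e_n(x)]$ is nonincreasing. Also $\psi(0)=0$. So the difference first increases and then decreases, and is nonnegative throughout. With (14) and Step 1, this proves the guarantee.

*Step 4: the converse.* Consider the two-state market, put $b=a^2$, and let $\xi_j\in\{0,1\}$ mark the informative days. Write

$$
\mu_t=\sqrt{1-b}\,\sum_{i\ge0}a^i\chi_{t-i},
$$

with independent standard normal $\chi_t$. Let $I_*$ be the conditional mean of $\mu_0$. The coefficient of $\chi_{-i}$ in $\mu_0-I_*$ is $\sqrt{1-b}\,a^i\prod_{j=1}^i(1-\xi_j)$.

For an indicator $I$ of order $n$, reduced as in Lemma 1, the corresponding coefficient in $\mu_0-I$ is a polynomial of degree at most $n$ in the $\xi_j$. Moreover $R_*-R[I]=\langle(I-I_*)^2\rangle$. Expand $\prod_{j\le i}(1-\xi_j)$ in orthogonal products of the $\xi_j-\bar\rho$, and keep the degrees above $n$. This gives

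$$
R_*-R_n\ge(1-b)\sum_{l>n}\sum_{i\ge l}b^i\binom il[\bar\rho(1-\bar\rho)]^l(1-\bar\rho)^{2(i-l)}
=\sum_{l>n}\frac{(1-b)\,[b\bar\rho(1-\bar\rho)]^l}{[1-b(1-\bar\rho)^2]^{l+1}} .
$$

Set $b=1-\beta\bar\rho$ and let $\bar\rho\to0$. The $l$-th term tends to $\beta/(2+\beta)^{l+1}$, and (12) tends to $1/(1+\beta)$. By Fatou's lemma,

$$
\liminf\,(1-R_n/R_*)\ge\beta\,(2+\beta)^{-n-1}.
$$

For $\beta=2/n$ this is at least $2^{-n}/(4n)$, since $(1+1/n)^{n+1}\le4$. ∎

### 3.4 Volume Clustering and Fat Tails

Observed volumes are positively correlated, and observed noise is not Gaussian. Both effects can be absorbed into one number.

Let $V_t$ now be stationary, and suppose that the variables $\rho(V_t)$ are *associated*: any two increasing functions of finitely many of them have nonnegative covariance. By Pitt's theorem [16], this holds when $\rho$ is monotone and $\ln V_t$ is Gaussian with nonnegative correlations, however slowly these decay.

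Let $\sigma>0$. Let the $\varepsilon_t$ be independent and centered, with unit variance and a common absolutely continuous density of finite Fisher information $J$. Necessarily $J\ge1$. Put

$$
\Gamma=J\Big[1+\frac{2}{\bar\rho(1-\bar\rho)}\sum_{j=1}^{\tau}k_j\,\mathrm{Cov}\big(\rho(V_0),\rho(V_j)\big)\Big].
$$

**Theorem 3.** The best score of the indicator (6) with the reduced mass is at least $(1-\Gamma/4)R_*$ if $\Gamma\le2$, and at least $R_*/\Gamma$ if $\Gamma\ge2$.

*Proof.* For $I=\bar\rho^{-1}\sum_jw_jm_*(V_{-j})v_{-j}$, we have $\langle\mu_0I\rangle=w\cdot k$ and

$$
\langle I^2\rangle=w\cdot Kw+\gamma|w|^2+\bar\rho^{-2}\sum_{i\ne j}w_iw_jk_{i-j}\,\mathrm{Cov}(\rho_i,\rho_j).
$$

The covariances are nonnegative, and $w_iw_j\le(w_i^2+w_j^2)/2$. So the best score is at least $L(\Gamma\gamma_J)$, where $\gamma_J=\gamma/J$.

Next, condition on the volumes. The multivariate van Trees inequality [17] bounds the mean-square error matrix of any estimator below by the inverse of the sum of the prior and data information matrices. Here the prior information is the inverse covariance of the trend, and day $j$ contributes $J\rho_j/(1-\rho_j)$ on the diagonal. Consequently

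$$
R_*\le\langle\Psi(\tilde\rho_1,\dots,\tilde\rho_\tau)\rangle,\qquad\tilde\rho_j=\frac{J\rho_j}{1+(J-1)\rho_j}.
$$

The map $\rho_j\mapsto\tilde\rho_j$ is increasing and concave. Association, followed by Jensen's inequality, gives

$$
\Big\langle\prod_{j\in\omega}(1-\tilde\rho_j)\Big\rangle\ge\langle1-\tilde\rho_1\rangle^N\ge y^{2N},\qquad y^2=\frac{\gamma_J}{1+\gamma_J}.
$$

By (9), $R_*\le\mathbb E_\omega(1-y^{2N})$. For $0<c\le2$, (11) now yields

$$
L(c\gamma_J)\ge\Big[1-\frac{c\,y^2}{(1+y)^2}\Big]R_*\ge\Big(1-\frac c4\Big)R_* .
$$

This settles $\Gamma\le2$. Replacing $w$ by $w/c$ in (4) shows that $L(c\gamma')\ge L(\gamma')/c$ for $c\ge1$. For $\Gamma\ge2$ we obtain $L(\Gamma\gamma_J)\ge(2/\Gamma)L(2\gamma_J)\ge R_*/\Gamma$. ∎

For example, Student noise with four degrees of freedom has $J=10/7$. With independent volumes the guarantee is then $9/14$. With dependent volumes, Theorem 3 concerns forecasting power only, because (3) uses the independence of today's volume from the past.

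### 3.5 Energy

Return to the model of Sec. 2. The kinetic energy indicators of Ref. [1] are even functions of the velocities. By the symmetry $(\mu,\varepsilon)\to(-\mu,-\varepsilon)$, an even indicator is orthogonal to $\mu_0$ and to every odd indicator. Adding an energy to a momentum indicator therefore lowers the score by the mean square of the added term. Nonlinear uses of the energy, such as switching a momentum signal on and off, are covered by Theorem 1.

The energy does have an exact role. An optimally scaled indicator satisfies $\langle\mu_0I\rangle=\langle I^2\rangle$, so (3) becomes

$$
G=\tfrac12M\langle I^2\rangle .
$$

The growth rate is the mean kinetic energy of a body of mass $M$ moving at the forecast velocity.

## 4. Conclusions

Within the model (1)–(2), the question raised in Ref. [1] has a definite answer, summarized in Table I. Using the volume can improve on the classical momentum by an unbounded factor, provided that it enters through the reduced mass. Once this is done, all other indicators together can add at most one third to the growth rate, and no smaller bound is possible. The worst-case loss is then halved, asymptotically in the exponent, with each additional order of interaction.

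The results assume known parameters, no transaction costs, and a Gaussian trend independent of the volume. No empirical test is reported. For $n\ge2$ the worst-case loss is determined only within a factor $4n$, and Theorem 3 is not claimed to be sharp for $\Gamma>1$.

**Table I.** Share of the optimal growth rate guaranteed in the model of Sec. 2.

| Indicator | Mechanical counterpart | Guaranteed share |
|---|---|---|
| Classical momentum | unit mass | none |
| Generalized momentum of Ref. [1] | mass proportional to volume | none |
| Eq. (6) with Eq. (7) | reduced mass | $3/4$, sharp |
| Order 2 | pair interactions | at least $8/9$ |
| Order $n$ | $n$-body interactions | between $1-2^{-n}$ and $1-2^{-n}/(4n)$ |
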